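\documentclass[11pt]{amsart}
\usepackage[a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Span}{span}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gelfand-Cetlin fibers as spaces of orthonormal frames}
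\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim, and Oh showed that every fiber of a Gelfand-Cetlin system is an isotropic
submanifold and an iterated bundle of products of odd dimensional spheres, whose
diffeomorphism type is constant over the relative interior of each face of the polytope.
We give a short proof by linear algebra. A single induction identifies the fiber with a
product of spaces of orthonormal frames in which certain coordinates vanish. The torus
factor of the fiber is then given by determinants, and we also recover the description of
the toric degeneration on each fiber.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{secIntro}

The Hermitian $n\times n$ matrices with a given spectrum $\lambda$ form a co-adjoint orbit
$\cO_\lambda$ of $U(n)$, with its Kirillov-Kostant-Souriau form $\omega_\lambda$. The
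\emph{Gelfand-Cetlin system} $\Phi_\lambda$ of Guillemin and Sternberg \cite{GS} records the
eigenvalues of all leading principal submatrices. It maps $\cO_\lambda$ onto a convex
polytope $\Delta_\lambda$, and its generic fiber is a Lagrangian torus. Over the boundary of
$\Delta_\lambda$ the map need not be differentiable, and fibers such as $S^3$ and $SU(3)$
occur. The purpose of this paper is to give a simpler proof of the main theorem of Cho, Kim,
and Oh, which describes all the fibers.

\begin{thmx}[{\cite[Theorem A]{CKO}}; Theorem~\ref{theorem_main} below]\label{theoremA}
For every $\bu\in\Delta_\lambda$, the set $\Phi_\lambda^{-1}(\bu)$ is an isotropic
submanifold of $(\cO_\lambda,\omega_\lambda)$, and there is a tower of smooth fiber bundles
\[
\Phi_\lambda^{-1}(\bu)=E_{n-1}\xrightarrow{\;p_{n-1}\;}E_{n-2}\longrightarrow\cdots
\longrightarrow E_1\xrightarrow{\;p_1\;}E_0=\mathrm{point}
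\]
in which the fiber of $p_k$ is the possibly empty product \eqref{eq_Sk} of odd dimensional
spheres. Up to diffeomorphism, $\Phi_\lambda^{-1}(\bu)$ depends only on the face of
$\Delta_\lambda$ that contains $\bu$ in its relative interior.
\end{thmx}

The idea is to follow the eigenspace of one real number as the submatrix grows. At each step
this space stays the same, gains a unit vector, or loses one. The vector gained is canonical,
so we may name it by a new standard basis vector. The vector lost is an arbitrary unit vector
of the current eigenspace, and these are the only choices made in building a point of the
fiber. Writing the lost vectors in terms of the gained ones, we find that the fiber is a
product of manifolds of the form
\begin{equation}\label{eq_intro}
\{(w_1,\dots,w_m)\ \text{orthonormal}\mid w_j\in\C^{\ell_j}\},
\qquad \C^{\ell_1}\subset\dots\subset\C^{\ell_m},
\end{equation}
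where the integers $\ell_j$ depend only on the face. The sphere bundles are the maps that
forget the last vector. The proof consists of one lemma on bordered matrices, one induction,
and a trace identity for isotropy. It uses no earlier result on Gelfand-Cetlin systems.

The second theorem of \cite{CKO} concerns the continuous map
$\phi\colon\cO_\lambda\to X_\lambda$ onto the toric variety of $\Delta_\lambda$ that comes
from the toric degeneration of Nishinou, Nohara, and Ueda \cite{NNU}. Let $\Phi$ be the
moment map of $X_\lambda$.

\begin{thmx}[{\cite[Theorem B]{CKO}}; Proposition~\ref{prop_split} and
Theorem~\ref{theorem_contraction} below]\label{theoremB}
If $\bu$ is in the relative interior of a face of dimension $r$, then
$\Phi_\lambda^{-1}(\bu)$ is diffeomorphic to $T^r\times Y(\bu)$, where $Y(\bu)$ is the total
space of the above tower with its circle factors deleted. In a suitable continuous
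trivialization of this $T^r$-bundle over $Y(\bu)$, the map
$\phi\colon\Phi_\lambda^{-1}(\bu)\to\Phi^{-1}(\bu)\cong T^r$ is the first projection.
\end{thmx}

In our model the splitting is visible at once. A frame in \eqref{eq_intro} with $\ell_m=m$ is
a unitary matrix, and its determinant splits off a circle.

Several approaches to these fibers are known. In \cite{CKO}, one stage of the tower is
computed by a dimension count on a regular fiber, followed by four cases of coinciding
eigenvalues, and the torus is split off by means of the degeneration. Independently, Bouloc,
Miranda, and Zung \cite{BMZ} proved smoothness and isotropy. Using a groupoid of flags of
ellipsoids, they presented each fiber as a two-stage quotient of a compact Lie group. Lane
\cite{La} used symplectic contraction to obtain towers of homogeneous spaces in a more general
setting. The work closest to ours is that of Carlson and Lane \cite{CL}. They rewrite the
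tower of \cite{CKO} as a fiber product of homogeneous spaces, convert it into a balanced
product of stabilizer groups, and then factor and simplify this quotient. See Choi and Kim
\cite[Section 2]{CK} for a recent account. Our induction passes directly from matrices to
frames, so none of these intermediate spaces or quotients is needed.

\begin{remark}
What we have not found in these works is the model \eqref{eq_intro} and the induction that
produces it (Proposition~\ref{prop_model}). The other ingredients have precedents, although we
prove them here. The existence of a product decomposition indexed by the components of the
pattern of equalities is due to \cite{BMZ,CL}. The first half of Lemma~\ref{lemma_border} is
the classical converse of Cauchy's interlacing theorem, cf.\ \cite{FP}, with its usual proof
by partial fractions. The argument for isotropy and the density argument in
Theorem~\ref{theorem_contraction} follow \cite{CKO}. A splitting of the torus that avoids the
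degeneration, and its relation to the Hamiltonian torus action, appear in \cite{CL} in terms
of balanced products.
\end{remark}

Section~\ref{secGC} fixes notation. In Section~\ref{secFrames} we define the spaces of frames
and state Theorem~\ref{theoremA} in its precise form, which is proved in
Section~\ref{secBundles}. Section~\ref{secTori} contains the proof of Theorem~\ref{theoremB}.

\section{Gelfand-Cetlin systems and their faces}\label{secGC}

\subsection{The system and its fibers}

We regard $\C^k$ as the span of the first $k$ standard basis vectors $e_1,\dots,e_k$ of
$\C^n$, and embed $U(k)\subset U(n)$ and $\uu(k)\subset\uu(n)$ accordingly. Let $\cH_k$ be the
space of Hermitian $k\times k$ matrices. For $x\in\cH_k$, write $\spec(x)$ for its spectrum in
non-increasing order and $x^{(j)}$ for its leading $j\times j$ submatrix. The orbit
$\cO_a=\{x\in\cH_k\mid\spec(x)=a\}$ has the symplectic form
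\begin{equation}\label{eq_KKS}
(\omega_a)_x([A,x],[B,x])=\ii\tr(x[A,B]),\qquad A,B\in\uu(k).
\end{equation}

The Gelfand-Cetlin system is $\Phi_\lambda(x)=(\spec(x^{(1)}),\dots,\spec(x^{(n)}))$. The
polytope $\Delta_\lambda$ consists of the triangular arrays $\bu=(u^1,\dots,u^n)$, with rows
$u^k\in\R^k$ and $u^n=\lambda$, in which any two consecutive rows $b=u^k$ and $a=u^{k+1}$ form
a chain
\begin{equation}\label{eq_chain}
a_1\ge b_1\ge a_2\ge\dots\ge a_k\ge b_k\ge a_{k+1}.
\end{equation}
Throughout, we fix $\bu\in\Delta_\lambda$ and let $f$ be the face containing $\bu$ in its
relative interior. Put
\[
F_k=\{x\in\cH_k\mid \spec(x^{(j)})=u^j\text{ for all }j\le k\},
\qquad p_k\colon F_{k+1}\to F_k,\quad x\mapsto x^{(k)}.
\]
Then $F_1$ is a point and $F_n=\Phi_\lambda^{-1}(\bu)$. The space $E_k$ of
Theorem~\ref{theoremA} will be $F_{k+1}$.

\subsection{Regions of a face}

\begin{definition}
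Join two positions of the array if they are neighbors in one of the chains \eqref{eq_chain}
and carry equal entries of $\bu$. A connected component $R$ of the resulting graph is called a
\emph{region}. We write $c_R$ for the common value of its entries and $m_k(R)$ for the number
of its positions in row $k$, with $m_0(R)=0$.
\end{definition}

Two points in the relative interior of $f$ turn the same inequalities into equalities. Hence
\emph{the regions and the numbers $m_k(R)$ depend only on $f$}.

The terms of \eqref{eq_chain} with a given value are consecutive. So if $R$ meets row $k$ or
row $k+1$, then $m_k(R)$ and $m_{k+1}(R)$ are the multiplicities of $c_R$ in these two rows,
and they differ by at most one. Define subsets of $\{1,\dots,n\}$ by
\[
R^+=\{k\mid m_k(R)=m_{k-1}(R)+1\},\qquad R^-=\{k\mid m_k(R)=m_{k-1}(R)-1\},
\]
and set
\begin{equation}\label{eq_Sk}
S_k(f)=\prod_{R\,:\,k+1\in R^-}S^{2m_k(R)-1}.
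\end{equation}

\begin{remark}
This is the space that \cite[Section 4]{CKO} reads off from the ladder diagram. The block
$W_k$ there is the chain \eqref{eq_chain}, and its walls are the strict inequalities. An
$M_\ell$-block containing a bottom vertex is a maximal run of equal terms with $\ell$ entries
from $b$ and $\ell-1$ from $a$.
\end{remark}

\section{Description of the fibers by frames}\label{secFrames}

In this section we attach a tower of sphere bundles to the face $f$ and state the main
theorem.

\begin{definition}
For a region $R$ and $1\le k\le n$, let $\Sigma_k(R)$ be the set of orthonormal families
$(w_l^R)$, indexed by the $l\in R^-$ with $l\le k$, such that
\[
w_l^R\in\Span\{e_j\mid j\in R^+,\ j<l\}.
\]
It is a point if there is no such $l$. Put $N_k=\prod_R\Sigma_k(R)$.
\end{definition}

After renumbering, $\Sigma_n(R)$ has the form \eqref{eq_intro}. For $w\in N_k$, let
\[
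Q_k^R(w)=\Span\{e_j\mid j\in R^+,\ j\le k\}\cap\{w_l^R\mid l\in R^-,\ l\le k\}^\perp .
\]
This space has dimension $m_k(R)$, and its orthogonal projection
$\sum e_je_j^*-\sum w_l^R(w_l^R)^*$ is smooth in $w$. A point of $N_{k+1}$ is a point
$w\in N_k$ together with a unit vector $w_{k+1}^R\in Q_k^R(w)$ for each $R$ with $k+1\in R^-$.
By induction, each $N_k$ is therefore a manifold, and $N_{k+1}\to N_k$ is the fiberwise
product of the unit sphere bundles of these $Q_k^R$. It is a smooth bundle with fiber
$S_k(f)$. Directly from the definition,
\begin{equation}\label{eq_Q}
Q_{k+1}^R=
\begin{cases}
Q_k^R\cap(w_{k+1}^R)^\perp & \text{if }k+1\in R^-,\\
Q_k^R\oplus\C e_{k+1} & \text{if }k+1\in R^+,\\
Q_k^R & \text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{theorem_main}
Each $F_k$ is an isotropic submanifold of $\cO_{u^k}$, and there are diffeomorphisms
$\psi_k\colon F_k\to N_k$ that carry the maps $p_k$ to the forgetful maps $N_{k+1}\to N_k$. In
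particular, $p_k$ is a smooth $S_k(f)$-bundle,
\[
\Phi_\lambda^{-1}(\bu)\cong\prod_R\Sigma_n(R),\qquad\text{and}\qquad
\dim\Phi_\lambda^{-1}(\bu)=\sum_{k=1}^{n-1}\dim S_k(f).
\]
\end{theorem}

Since the tower $N_\bullet$ depends only on $f$, this contains Theorem~\ref{theoremA}, as well
as its detailed form \cite[Theorem 4.12]{CKO}. Before the proof we give some illustrations.

\begin{example}
In each case $R$ is the region with $c_R=0$.
\begin{enumerate}
\item Let the rows be $(0)$, $(0,0)$, $(1,0,-1)$. Then $R^+=\{1,2\}$ and $R^-=\{3\}$. A frame
is a unit vector in $\C^2$, and we obtain the fiber $S^3$ of \cite{NNU}.
\item Let the rows be $(0)$, $(0,0)$, $(0,0,0)$, $(1,0,0,-1)$, $(1,1,0,-1,-1)$. Then
$R^+=\{1,2,3\}$ and $R^-=\{4,5\}$. The fiber is the space of orthonormal pairs in $\C^3$,
which is $SU(3)$, in agreement with \cite[Section 4]{CKO}.
\item Let $\lambda=(2,2,2,-2,-2,-2)$, and let the other rows be $(0)$, $(0,0)$, $(1,0,-1)$,
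$(2,0,0,-2)$, $(2,2,0,-2,-2)$. Then $R^+=\{1,2,4\}$ and $R^-=\{3,5,6\}$, and the entries
$\pm1$ contribute one circle each. The fiber is $T^2\times\{g\in U(3)\mid g_{31}=0\}$.
\end{enumerate}
\end{example}

The Lagrangian fibers, which were classified in \cite{CKO,BMZ}, can be recognized as follows.

\begin{corollary}
The fiber $\Phi_\lambda^{-1}(\bu)$ is Lagrangian if and only if there is no pair $(R,k)$ with
$m_{k-1}(R)=m_k(R)>0$.
\end{corollary}

\begin{proof}
Let $s_+$, $s_-$, and $s_0$ be the sums of $m_{k-1}(R)+m_k(R)$ over the pairs $(R,k)$ with $k$
in $R^+$, in $R^-$, and in neither. The fiber has dimension $s_-$. We have
$s_++s_-+s_0=\sum_k(2k-1)=n^2$, and $s_+-s_-=\sum_Rm_n(R)^2$ by telescoping
$m_k(R)^2-m_{k-1}(R)^2$. Thus $\dim_\R\cO_\lambda=n^2-\sum_Rm_n(R)^2=2s_-+s_0$.
\end{proof}

\section{Iterated bundle structures from eigenspaces}\label{secBundles}

We prove Theorem~\ref{theorem_main} by showing that eigenspaces obey the same recursion
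\eqref{eq_Q} as the spaces $Q_k^R$. For a Hermitian matrix $y$, let $V_c(y)=\ker(y-c)$, and
let $P_c(y)$ be the orthogonal projection onto it. On a fixed orbit, $P_c(y)$ is a fixed
polynomial in $y$, by Lagrange interpolation. Hence $V_c$ is a smooth vector bundle over each
orbit.

Let $a$ and $b$ satisfy \eqref{eq_chain}. We say that $c\in\R$ is \emph{rising} if its
multiplicity in $a$ is one more than in $b$, and \emph{falling} if it is one less.

\begin{lemma}\label{lemma_border}
There are numbers $\tau\in\R$ and $\rho_c>0$, for $c$ falling, which depend only on $a$ and
$b$ and have the following property. For $y\in\cO_b$, $z\in\C^k$, and $t\in\R$, the matrix
$x=\left(\begin{smallmatrix}y&z\\ z^*&t\end{smallmatrix}\right)$ lies in $\cO_a$ if and only
if
\begin{equation}\label{eq_z}
t=\tau\quad\text{and}\quad z=\sum_{c\ \mathrm{falling}}\rho_c\,d_c
\quad\text{for some unit vectors }d_c\in V_c(y).
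\end{equation}
In this case
\begin{equation}\label{eq_V}
V_c(x)=
\begin{cases}
V_c(y)\cap d_c^\perp & \text{if $c$ is falling},\\
V_c(y)\oplus\C q_c & \text{if $c$ is rising},\\
V_c(y) & \text{otherwise,}
\end{cases}
\end{equation}
where the sum is orthogonal and $q_c$ is the normalization of the nonzero vector
$P_c(x)e_{k+1}$.
\end{lemma}

\begin{proof}
Put $\chi_a(s)=\prod_i(s-a_i)$ and $\chi_b(s)=\prod_i(s-b_i)$. The Schur complement formula
gives
\begin{equation}\label{eq_schur}
\frac{\det(s-x)}{\chi_b(s)}=s-t-z^*(s-y)^{-1}z=s-t-\sum_c\frac{|P_c(y)z|^2}{s-c}.
\end{equation}
Delete pairs of equal neighbors from \eqref{eq_chain} until a strict chain
$\alpha_0>\beta_1>\alpha_1>\dots>\beta_\nu>\alpha_\nu$ remains. This does not change
$\chi_a/\chi_b$, and the $\beta_i$ are the falling values. The residue of $\chi_a/\chi_b$ at
$\beta_i$ is $\prod_j(\beta_i-\alpha_j)/\prod_{j\ne i}(\beta_i-\beta_j)$. It is negative,
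because the numerator has $i$ negative factors and the denominator has $i-1$. Therefore
\[
\frac{\chi_a(s)}{\chi_b(s)}=s-\tau-\sum_{c\ \mathrm{falling}}\frac{\rho_c^2}{s-c}
\]
with $\tau\in\R$ and $\rho_c>0$. By uniqueness of partial fractions, this equals
\eqref{eq_schur} exactly when \eqref{eq_z} holds.

For $v\in\C^k$ we have $xv=yv+(z^*v)e_{k+1}$, so that $V_c(x)\cap\C^k=V_c(y)\cap z^\perp$. By
\eqref{eq_z}, this space is $V_c(y)\cap d_c^\perp$ if $c$ is falling, and $V_c(y)$ if not.
Comparing dimensions, we see that it is all of $V_c(x)$ unless $c$ is rising. If $c$ is rising,
it is the hyperplane $V_c(x)\cap e_{k+1}^\perp$ of $V_c(x)$, whose normal is $P_c(x)e_{k+1}$.
\end{proof}

For $y\in F_k$, set $V_k^R(y)=V_{c_R}(y)$ if the region $R$ meets row $k$, and $V_k^R(y)=0$
otherwise. We construct $\psi_k$ together with an identification of these bundles, which is
what allows the induction to continue.

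\begin{proposition}\label{prop_model}
Each $F_k$ is a submanifold of $\cH_k$. There are diffeomorphisms $\psi_k\colon F_k\to N_k$,
compatible with the projections, and unitary isomorphisms
\[
J_k^R(y)\colon V_k^R(y)\longrightarrow Q_k^R(\psi_k(y))
\]
that depend smoothly on $y\in F_k$.
\end{proposition}

\begin{proof}
Both $F_1$ and $N_1$ are points, and $V_1^R=Q_1^R$ is $\C e_1$ or $0$. We let $J_1^R$ be the
identity.

Assume the statement for $k$, and apply Lemma~\ref{lemma_border} to $b=u^k$ and $a=u^{k+1}$.
The map $R\mapsto c_R$ matches the regions with $k+1\in R^-$ bijectively with the falling
values, and those with $k+1\in R^+$ with the rising values. Write $d_{k+1}^R$ and $q_{k+1}^R$
for the corresponding vectors $d_c$ and $q_c$.

By \eqref{eq_z}, the subset $F_{k+1}$ of $F_k\times\C^k\times\{\tau\}$ is the fiberwise
product of the spheres of radii $\rho_{c_R}$ in the mutually orthogonal subbundles $V_k^R$
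with $k+1\in R^-$. So it is a submanifold, and $x\mapsto(y,(d_{k+1}^R)_R)$, where $y=x^{(k)}$,
identifies it with the fiberwise product of the unit sphere bundles of these $V_k^R$. The
manifold $N_{k+1}$ is built in the same way from the bundles $Q_k^R$. Hence
\[
\psi_{k+1}(x)=\bigl(\psi_k(y),(w_{k+1}^R)_R\bigr),\qquad w_{k+1}^R=J_k^R(y)\,d_{k+1}^R,
\]
defines a diffeomorphism $F_{k+1}\to N_{k+1}$ covering $\psi_k$.

Let $J_{k+1}^R(x)$ agree with $J_k^R(y)$ on $V_{k+1}^R(x)\cap V_k^R(y)$, and let it send
$q_{k+1}^R$ to $e_{k+1}$ if $k+1\in R^+$. Comparing \eqref{eq_V} with \eqref{eq_Q} line by line
shows that it is a unitary isomorphism onto $Q_{k+1}^R(\psi_{k+1}(x))$. (If $R$ meets neither
row, all the spaces are zero.) It is smooth in $x$ because $J_k^R(y)$ and $q_{k+1}^R$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
Only isotropy remains. Let $b=u^k$, $a=u^{k+1}$, $x\in F_{k+1}$, and $y=x^{(k)}$. An element
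$g\in U(k)$ acts on bordered matrices by $(y,z,t)\mapsto(gyg^{-1},gz,t)$. The group $U(k)$ is
transitive on $\cO_b$, and the stabilizer $\prod_cU(V_c(y))$ of $y$ is transitive on the
vectors $z$ in \eqref{eq_z}. Thus $F_{k+1}$ lies in the $U(k)$-orbit of $x$, and its tangent
vectors at $x$ have the form $[A,x]$ with $A\in\uu(k)$. For $A,B\in\uu(k)$,
\[
[A,x]^{(k)}=[A,y]\qquad\text{and}\qquad\tr(x[A,B])=\tr(y[A,B]).
\]
By \eqref{eq_KKS}, this says that $\omega_a|_{F_{k+1}}=p_k^*(\omega_b|_{F_k})$. As $F_1$ is a
point, all these forms vanish.
\end{proof}

This completes the proof of Theorem~\ref{theoremA}.

\section{Torus factors and degenerations of fibers}\label{secTori}

We now deduce Theorem~\ref{theoremB}. The rows met by a region $R$ are consecutive. Let $k_R$
be the last of them, and call $R$ \emph{bounded} if $k_R<n$. The affine hull of $f$ consists of
the arrays with last row $\lambda$ that are constant on each region. So the indicator functions
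of the bounded regions form a basis of the direction space of $f$, and there are $r=\dim f$
such regions.

\subsection{Splitting off the circles}

A circle occurs in \eqref{eq_Sk} exactly when $m_k(R)=1$ and $m_{k+1}(R)=0$, that is, when $R$
is bounded and $k=k_R$. It parametrizes the last vector $w^R_{k_R+1}$ of the frame of $R$.
Omitting these vectors from $N_\bullet$ leaves the tower
\[
Y(\bu)=Y_n\to\dots\to Y_1,\qquad Y_k=\prod_R\Sigma_{\min(k,k_R)}(R),
\]
whose stages are those of $N_\bullet$ with the circle factors deleted.

\begin{proposition}\label{prop_split}
The fiber $\Phi_\lambda^{-1}(\bu)$ is diffeomorphic to $T^r\times Y(\bu)$, the coordinates on
$T^r$ being the determinants of the frames of the bounded regions.
\end{proposition}

\begin{proof}
If $R$ is bounded, then $|R^+|=|R^-|$, so a point of $\Sigma_n(R)$ is a unitary matrix with
rows indexed by $R^+$ and columns by $R^-$. No entry of its last column is required to vanish.
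That column is therefore determined smoothly by the other columns and by the determinant, which
can be any element of $S^1$. Hence $\Sigma_n(R)\cong S^1\times\Sigma_{k_R}(R)$. Now apply
Theorem~\ref{theorem_main}.
\end{proof}

These circles are Hamiltonian orbits. We define the Hamiltonian vector field $\xi_h$ of a
function $h$ by $dh=\omega(\,\cdot\,,\xi_h)$.

\begin{lemma}\label{lemma_flow}
Let $R$ be bounded, let $k=k_R$, and let $h$ be the component of $\Phi_\lambda$ at the single
position of $R$ in row $k$. Let $\mathcal U\supset\Phi_\lambda^{-1}(\bu)$ be the open subset of
$\cO_\lambda$ on which $h(x)$ is a simple eigenvalue of $x^{(k)}$. The Hamiltonian flow of $h$
on $\mathcal U$ is complete and preserves $\Phi_\lambda$. On $\Phi_\lambda^{-1}(\bu)\cong N_n$,
its time $\theta$ map multiplies $w_{k+1}^R$ by $e^{\ii\theta}$ and fixes all other vectors.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the eigenline of $x^{(k)}$ for $h(x)$. A simple eigenvalue is
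smooth, with
\[
dh([A,x])=\tr(P[A,x])=\omega_\lambda([A,x],[\ii P,x]),\qquad A\in\uu(n).
\]
Put $g=\exp(\ii\theta P)\in U(k)$ and $x'=gxg^{-1}$. Passing from $x$ to $x'$ fixes $x^{(k)}$,
and hence $P$, and conjugates $x^{(j)}$ by $g$ for $j>k$. So $x\mapsto x'$ is the flow, and it
preserves $\Phi_\lambda$.

Let $x\in F_n$, and regard the data of Proposition~\ref{prop_model} as functions of $x$. Up to
level $k$ they are the same for $x$ and $x'$. For $j>k$ we have $ge_j=e_j$, so the spaces $V_j$
and the vectors $d_j$, $q_j$ of $x'$ are the images under $g$ of those of $x$. In particular
$w_{k+1}^R=J_k^Rd_{k+1}^R$ is multiplied by $e^{\ii\theta}$. For a region $R'\ne R$, the map
$g$ is the identity on $V_k^{R'}$. Thus $J_j^{R'}(x')\,g=J_j^{R'}(x)$ holds for $j=k$, and then
for all $j\ge k$ by the recursive definition of $J_j^{R'}$. So the vectors
$w^{R'}_{j+1}=J_j^{R'}d_{j+1}^{R'}$ do not change.
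\end{proof}

\subsection{The degeneration map on a fiber}

We recall the setting of Theorem~\ref{theoremB}. The compact torus $T$ of $X_\lambda$ has one
circle for each position whose entry is non-constant on $\Delta_\lambda$. The corresponding
component of $\Phi$ generates this circle, with period $2\pi$ in the normalization
\eqref{eq_KKS}. We use only the following two properties.
\begin{enumerate}
\item[(a)] The map $\phi$ is continuous, satisfies $\Phi\circ\phi=\Phi_\lambda$, and restricts
to a symplectomorphism from the open dense set $\Phi_\lambda^{-1}(\mathring\Delta_\lambda)$ onto
$\Phi^{-1}(\mathring\Delta_\lambda)$.
\item[(b)] The set $\Phi^{-1}(\bu)$ is a single $T$-orbit. Its stabilizer is the connected
subgroup whose Lie algebra is the annihilator of the direction space of $f$.
\end{enumerate}
Property (a) comes with the construction of $\phi$ in \cite{NNU,HK}, and is likewise an input
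in \cite[Section 6]{CKO}. Property (b) holds for the toric variety of any polytope
\cite[Sections 3.1 and 4.2]{Fu}.

\begin{theorem}\label{theorem_contraction}
There are an identification $\Phi^{-1}(\bu)\cong T^r$ and a continuous map
$\sigma\colon Y(\bu)\to T^r$ such that $\phi(t,w)=t\,\sigma(w)$ in the coordinates of
Proposition~\ref{prop_split}. Hence $\phi$ becomes the projection onto $T^r$ after the change of
trivialization $(t,w)\mapsto(t\,\sigma(w),w)$.
\end{theorem}

\begin{proof}
Embed $T^r$ in $T$ as the product of the circles at the last positions of the bounded regions.
Let $\pi\colon T\to T^r$ multiply the coordinates within each bounded region. Since $\pi$ is the
identity on $T^r$, we have $T=T^r\times\ker\pi$. So $\ker\pi$ is connected, and it is the
stabilizer in (b). Thus $T^r$ acts simply transitively on $\Phi^{-1}(\bu)$, and a choice of base
point identifies the two.

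Take $R$, $h$, and $\mathcal U$ as in Lemma~\ref{lemma_flow}. By (a), $\phi$ intertwines the
flow of $h$ with the action of the corresponding circle of $T^r$ on the invariant set
$\mathcal U\cap\Phi_\lambda^{-1}(\mathring\Delta_\lambda)$. This set is dense in $\mathcal U$, so
by continuity the same holds on $\mathcal U$. By Lemma~\ref{lemma_flow}, the flow acts on
$T^r\times Y(\bu)$ by rotating the coordinate of $R$. Therefore $\phi(t,w)=t\,\phi(1,w)$, and we
put $\sigma(w)=\phi(1,w)$.
\end{proof}

\begin{remark}
The splitting in Proposition~\ref{prop_split} is smooth and does not involve $\phi$. The final
change of trivialization is built from $\phi$, as is the trivialization in
\cite[Section 6]{CKO}. It is a homeomorphism, and it is a diffeomorphism whenever $\phi$ is
smooth along the fiber.
\end{remark}

\end{document}
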